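\documentclass[10pt,reqno,oneside]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\Omf{\Omega_{\mathrm f}}
\def\Ome{\Omega_{\mathrm e}}
\def\Gaf{\Gamma_{\mathrm f}}
\def\Gae{\Gamma_{\mathrm e}}
\def\Gab{\Gamma_{\mathrm b}}
\def\Gac{\Gamma_{\mathrm c}}
\def\les{\lesssim}
\def\p{\partial}
\def\eps{\varepsilon}
\def\ee{\mathrm{e}}
\def\id{\mathrm{id}}
\def\div{\mathop{\rm div}\nolimits}
\def\ddt{\frac{\mathrm d}{\mathrm dt}}

\title[A Lyapunov functional for a fluid-structure system]{A Lyapunov functional for a fluid-elastic structure system with a vacuum bubble}
\author{Claude}
\date{Autonomous unpublished manuscript}

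\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ingimarson, Kukavica, and O\.za\'nski on the Navier-Stokes equations coupled to a damped wave equation across a curved free interface. The theorem states that small smooth solutions decay exponentially when the fluid contains a vacuum bubble. We use energy estimates for the time derivatives and for one tangential operator, and we recover the elastic displacement from the fluid stress through a Neumann problem. This yields a Lyapunov functional equivalent to the full energy, and the decay follows from Gronwall's inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

We study a viscous incompressible fluid,
\[
u_t-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \div u=0,
\]
which shares a moving interface with an elastic body whose displacement satisfies
\[
w_{tt}-\Delta w+\alpha w_t=0,\qquad \alpha>0.
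\]
A second free surface encloses a vacuum bubble and carries no normal stress. Ingimarson, Kukavica, and O\.za\'nski~\cite{IKO} showed that small smooth solutions of this system decay exponentially in an arbitrary smooth geometry. Their proof combines a velocity estimate and an equipartition estimate for each of six families of differential operators. The resulting terms are balanced by six weights subject to a system of inequalities, and the decay is extracted from an integral inequality by an ODE-type lemma.

The purpose of this paper is to derive the same theorem from a differential inequality $\mathcal E'+c\,\mathcal E\leq0$. We rely on two observations. First, the continuity of stresses is a Neumann condition for $w$, so the fluid controls $w$ in $H^3$ by elliptic regularity. Together with one integration by parts, this replaces all the equipartition estimates. Second, if the tangential derivatives are placed on the test function in the weak formulation, then no boundary terms arise, and a single commutator bound accounts for the curvature. Besides the standard facts on Sobolev spaces, we quote only classical estimates for stationary elliptic problems.

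The local theory for this type of interaction goes back to Coutand and Shkoller~\cite{CS}. Global solutions for small data were obtained by Ignatova, Kukavica, Lasiecka, and Tuffaha~\cite{IKLT1,IKLT2} in the presence of additional stabilizing terms. Kukavica and O\.za\'nski~\cite{KO} removed these terms for a flat periodic interface. In the flat setting, Coutand~\cite{C} then proved global existence with no damping.

Several of our ingredients come from these works. The use of the bubble to determine the mean of the pressure is the idea of~\cite{IKO}. The bound \eqref{wt} is from~\cite{KO}, and versions of \eqref{compE} appear in~\cite{KO,IKO}. That the dissipation of the fluid controls horizontal derivatives of the displacement on a flat interface is a key point in~\cite{C}. The general scheme, in which elliptic estimates compare both the energy and the dissipation with full Sobolev norms, is familiar from the work of Guo and Tice~\cite{GT} on viscous surface waves. The integration by parts in time which removes $q_{tt}$ is standard and is also used in~\cite{IKO}.

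\section{The model}\label{sec_model}

Let $\Omf,\Ome\subset\mathbb R^3$ be disjoint smooth bounded domains, occupied by the fluid and by the elastic body, with
\[
\p\Omf=\Gaf\cup\Gab\cup\Gac,\qquad \p\Ome=\Gac\cup\Gae .
\]
The four closed surfaces are nonempty and pairwise disjoint. The walls $\Gaf$ and $\Gae$ are rigid, $\Gab$ bounds the bubble, and $\Gac$ is the interface. The unit normal $N$ points out of $\Ome$ on $\p\Ome$ and out of $\Omf$ on $\Gaf\cup\Gab$. We write $(\nabla v)_{ij}=\p_jv_i$ and $\p_Nv=(\nabla v)N$. For matrices, $(\div M)_i=\p_jM_{ij}$ and $M:M'=M_{ij}M'_{ij}$.

Denote by $v$ and $q$ the Lagrangian velocity and pressure, and by $\eta=x+\int_0^tv$ the flow map on~$\Omf$. Set
\[
a\coloneqq(\nabla\eta)^{-1},\qquad A\coloneqq aa^T,\qquad \sigma\coloneqq(\nabla v)A-qa^T,
\]
so that $\sigma_{ij}=a_{j\ell}a_{k\ell}\p_kv_i-a_{ji}q$. In this notation, the system of~\cite{IKO} consists of the equations
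\begin{equation}\label{pde}
v_t=\div\sigma,\quad a^T:\nabla v=0\quad\text{in }\Omf,
\qquad\qquad
w_{tt}-\Delta w+\alpha w_t=0\quad\text{in }\Ome,
\end{equation}
the interface conditions
\begin{equation}\label{interface}
v=w_t,\quad \sigma N=\p_Nw\quad\text{on }\Gac,
\end{equation}
and the boundary conditions
\begin{equation}\label{bc}
\sigma N=0\quad\text{on }\Gab,\qquad v=0\quad\text{on }\Gaf,\qquad w=0\quad\text{on }\Gae .
\end{equation}
The following a~priori estimate is \cite[Theorem~2.1]{IKO}, with $Y(0)$ in place of its upper bound $\eps$ in the conclusion.

\begin{theorem}\label{T01}
For a smooth solution $(v,w,q,\eta,a)$ of \eqref{pde}--\eqref{bc} on $[0,T)$, let
\[
Y(t)\coloneqq\|v\|_{H^3}^2+\|v_t\|_{H^2}^2+\|v_{tt}\|_{L^2}^2+\|w\|_{H^3}^2+\|w_t\|_{H^2}^2+\|w_{tt}\|_{H^1}^2+\|w_{ttt}\|_{L^2}^2 .
\]
There are constants $C\geq1$ and $\eps>0$, depending only on $\alpha$ and the domains, such that $Y(0)\leq\eps$ implies
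\[
Y(t)\leq CY(0)\,\ee^{-t/C},\qquad t\in[0,T).
\]
\end{theorem}

We denote by $\|\cdot\|_k$, $\|\cdot\|$, and $(\cdot,\cdot)$ the $H^k$ norm, the $L^2$ norm, and the $L^2$ inner product over the domain on which the arguments are defined. All constants, including those implicit in $\les$, depend only on $\alpha$ and the domains, except that $C_\delta$ also depends on~$\delta$.

\section{Sketch of the proof of Theorem~\ref{T01}}\label{sec_sketch}

Fix $\rho\in C^\infty(\mathbb R^3)$ which equals the signed distance to $\Gac$ near $\Gac$ and vanishes near the other three surfaces. With $e_1,e_2,e_3$ the standard basis, consider the classical tangential derivatives and the sum of their squares,
\[
T_j\coloneqq(e_j\times\nabla\rho)\cdot\nabla,\qquad S\coloneqq T_1^2+T_2^2+T_3^2,
\]
acting componentwise. For $P\in\{\id,\p_t,\p_{tt},S\}$, define the \emph{energy} and the \emph{dissipation}
\[
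E_P\coloneqq\frac12\big(\|Pv\|^2+\|Pw_t\|^2+\|P\nabla w\|^2\big),
\qquad
D_P\coloneqq\|P\nabla v\|^2+\alpha\|Pw_t\|^2,
\]
and put
\[
E\coloneqq E_{\id}+E_{\p_t}+E_{\p_{tt}},\qquad D\coloneqq D_{\id}+D_{\p_t}+D_{\p_{tt}}.
\]

\noindent\texttt{Step 1.} Either condition in \eqref{interface} can serve as the boundary condition for either phase. Using the Dirichlet problem for the solid and then the Neumann problem for the fluid, we get $Y\les E+E_S$. Exchanging the roles, we get $Y\les D+D_S+\|\nabla w_{tt}\|^2$. This is done in Section~\ref{sec_prelim}.\smallskip

\noindent\texttt{Step 2.} In Section~\ref{sec_energy}, we differentiate $E$, $E_S$, and $(\nabla w_t,\nabla w_{tt})$ in time, which produces $D$, $D_S$, and $\|\nabla w_{tt}\|^2$, respectively. The first estimate has only nonlinear errors. The errors in the other two are bounded by a small multiple of $Y$ plus a large multiple of~$D$.\smallskip

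\noindent\texttt{Step 3.} In Section~\ref{sec_total}, we add a large multiple of the first estimate to the other two and apply Gronwall's inequality.

\section{Preliminaries}\label{sec_prelim}

Until the continuity argument in Section~\ref{sec_total}, we work on a time interval on which
\begin{equation}\label{small}
h(t)\coloneqq Y(t)^{1/2}+\|a(t)-I\|_2\leq\gamma .
\end{equation}
Here $\gamma\in(0,1]$ is a sufficiently small number, on which the constants in our estimates do not depend. We collect the \emph{lower order terms} in
\[
L\coloneqq\|v\|_2^2+\|v_t\|_1^2+\|v_{tt}\|^2+\|w_t\|_2^2+\|w_{tt}\|^2+\|w_{ttt}\|^2 .
\]
The goal of this section is the following comparison.

\begin{lemma}\label{L_comp}
If \eqref{small} holds, then
\begin{align}
L&\leq\delta Y+C_\delta\min\{E,D\}\quad\text{for all }\delta>0,\label{low}\\
\|q\|_2^2+\|q_t\|_1^2&\les Y,\label{pressure}\\
Y&\les E+E_S,\label{compE}\\
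Y&\les D+D_S+\|\nabla w_{tt}\|^2.\label{compD}
\end{align}
\end{lemma}

We prepare for the proof with bounds on the coefficients. All products below are estimated by
\begin{equation}\label{product}
\|f_1f_2\|_k\les\|f_1\|_2\|f_2\|_k\quad(k=0,1,2),\qquad \|f_1f_2\|\les\|f_1\|_1\|f_2\|_1 .
\end{equation}
The identity $a_t=-a(\nabla v)a$ and its first two time derivatives give, by \eqref{small},
\begin{equation}\label{a_est}
\|a_t\|_2+\|a_{tt}\|_1\les Y^{1/2}\leq\gamma,\qquad \|a_{ttt}\|\les Y^{1/2}+\|\nabla v_{tt}\|,
\end{equation}
and consequently
\begin{equation}\label{A_est}
\|A-I\|_2+\|A_t\|_2+\|A_{tt}\|_1\les\gamma .
\end{equation}
We separate the linear parts of the stress and of the constraint by writing
\begin{equation}\label{split}
\sigma=\nabla v-qI+F,\qquad \div v=g,
\end{equation}
where $F\coloneqq(\nabla v)(A-I)-q(a^T-I)$ and $g\coloneqq(I-a^T):\nabla v$. With $Z\coloneqq Y+\|q\|_2^2+\|q_t\|_1^2$, we then have
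\begin{equation}\label{Fg}
\|F\|_2+\|g\|_2+\|F_t\|_1+\|g_t\|_1\les\gamma Z^{1/2}.
\end{equation}

Next, we recall the classical estimates for the Laplace and Stokes problems.

\begin{lemma}\label{L_ell}
Let $k\in\{0,1\}$. Split the boundary of $\Ome$ in \eqref{laplace}, or of $\Omf$ in \eqref{stokes}, into disjoint unions of components $\Gamma_0\neq\emptyset$ and~$\Gamma_1$. For smooth $f$ on $\overline{\Ome}$,
\begin{equation}\label{laplace}
\|f\|_{k+2}\les\|\Delta f\|_k+\|f\|_{H^{k+3/2}(\Gamma_0)}+\|\p_Nf\|_{H^{k+1/2}(\Gamma_1)} .
\end{equation}
For smooth $(u,p)$ on $\overline{\Omf}$, provided that $\Gamma_1\neq\emptyset$ or $\int_{\Omf}p=0$,
\begin{equation}\label{stokes}
\|u\|_{k+2}+\|p\|_{k+1}\les\|\Delta u-\nabla p\|_k+\|\div u\|_{k+1}+\|u\|_{H^{k+3/2}(\Gamma_0)}+\|\p_Nu-pN\|_{H^{k+1/2}(\Gamma_1)} .
\end{equation}
\end{lemma}

\begin{proof}
With the $L^2$ norms of the unknowns added on the right, these are the estimates of Agmon, Douglis, and Nirenberg~\cite[Theorem~10.5]{ADN}, localized near each boundary component. To check the complementing condition for \eqref{stokes}, let $\ee^{i\xi\cdot x'}(u(x_3),p(x_3))$, with $\xi\in\mathbb R^2\setminus\{0\}$, be a decaying solution of the homogeneous Stokes system in $\{x_3>0\}$ with either homogeneous boundary condition. Multiplying by the conjugate velocity gives $\int_0^\infty(|u'|^2+|\xi|^2|u|^2)=0$. Hence $u=0$, and then $p=0$.

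By Rellich's theorem, the $L^2$ norms may be dropped if the problem with zero data has only the trivial solution. For zero data, testing with $u$ gives $\nabla u=0$, and so $u=0$ since $\Gamma_0\neq\emptyset$. Then $p$ is a constant, which vanishes because $pN=0$ on $\Gamma_1\neq\emptyset$ or because $\int_{\Omf}p=0$. The same argument without the pressure applies to~\eqref{laplace}.
\end{proof}

The next lemma contains everything we need about the curved interface.

\begin{lemma}\label{L_tan}
On each of $\Omf$ and $\Ome$, the operator $S$ is symmetric on functions that are smooth up to the boundary, and $Sf|_{\Gac}$ depends only on $f|_{\Gac}$. Moreover, for smooth vector fields $f$ and matrix fields $M$,
\begin{align}
\|f\|_{H^{5/2}(\Gac)}&\les\|S\nabla f\|+\|f\|_2,\label{trace}\\
\big|(M,\nabla S^2f)-(SM,S\nabla f)\big|&\les\|M\|_2\|f\|_2 .\label{comm}
\end{align}
\end{lemma}

\begin{proof}
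The fields $e_j\times\nabla\rho$ are divergence-free, tangent to $\Gac$, and zero near the other surfaces. Thus each $T_j$ is antisymmetric, with no boundary terms, and restricts to a vector field on~$\Gac$. This proves the first two claims. Note also that $Q\coloneqq[\nabla,S]$ has order at most two, and hence so do $[Q,T_j]$ and $[[Q,T_j],T_j]$.

The restriction of $S$ to the closed surface $\Gac$ is elliptic, since its principal symbol is $-|N\times\xi|^2=-|\xi|^2$ for $\xi\perp N$. Elliptic regularity on $\Gac$ and the trace theorem give
\[
\|f\|_{H^{5/2}(\Gac)}\les\|Sf\|_{H^{1/2}(\Gac)}+\|f\|_{H^{1/2}(\Gac)}\les\|Sf\|_1+\|f\|_1,
\]
and \eqref{trace} follows from $\nabla S=S\nabla+Q$. Finally,
\[
\nabla S^2-S^2\nabla=SQ+QS=2SQ+\sum_j\big(2T_j[Q,T_j]+[[Q,T_j],T_j]\big).
\]
Therefore, the difference in \eqref{comm} equals
\[
2(SM,Qf)-2\sum_j\big(T_jM,[Q,T_j]f\big)+\sum_j\big(M,[[Q,T_j],T_j]f\big),
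\]
where at most two derivatives fall on each of $M$ and~$f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L_comp}]
We have $\Delta w_t=w_{ttt}+\alpha w_{tt}$, with $w_t=v$ on $\Gac$ and $w_t=0$ on $\Gae$. By \eqref{laplace},
\begin{equation}\label{wt}
\|w_t\|_2\les\|w_{ttt}\|+\|w_{tt}\|+\|v\|_2 .
\end{equation}
Interpolating $\|v\|_2$ between $L^2$ and $H^3$, and $\|v_t\|_1$ between $L^2$ and $H^2$, we get
\[
L\leq\delta Y+C_\delta\big(\|v\|^2+\|v_t\|^2+\|v_{tt}\|^2+\|w_{tt}\|^2+\|w_{ttt}\|^2\big).
\]
The sum in parentheses is at most $2E$. It is also at most $CD$, by the Poincar\'e inequality and $v|_{\Gaf}=0$. This proves~\eqref{low}.

For the remaining claims, let $R\coloneqq L+\|\nabla w_{tt}\|^2+\gamma^2Z$. By \eqref{split}, the fluid satisfies $v=0$ on $\Gaf$ and
\begin{equation}\label{lin}
\begin{gathered}
\Delta v-\nabla q=v_t-\div F,\qquad \div v=g\qquad\text{in }\Omf,\\
\p_Nv-qN=\p_Nw-FN\quad\text{on }\Gac,\qquad \p_Nv-qN=-FN\quad\text{on }\Gab .
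\end{gathered}
\end{equation}
We apply \eqref{stokes}, with $k=0$ and $\Gamma_1=\Gab\cup\Gac$, to the time derivative of~\eqref{lin}. By \eqref{Fg} and the trace theorem, $\|v_t\|_2^2+\|q_t\|_1^2\les\|v_{tt}\|^2+\|w_t\|_2^2+\gamma^2Z\leq R$. Hence
\begin{equation}\label{top}
Z\les R+\|v\|_3^2+\|q\|_2^2+\|w\|_3^2 .
\end{equation}
Next, we apply \eqref{stokes} with $k=1$ to \eqref{lin} itself, once with $\Gamma_1=\Gab$ and once with $\Gamma_1=\Gab\cup\Gac$. This gives
\begin{equation}\label{fluid}
\|v\|_3^2+\|q\|_2^2\les R+\min\big\{\|v\|_{H^{5/2}(\Gac)}^2,\ \|w\|_3^2\big\}.
\end{equation}
In the solid, $\|\Delta w\|_1^2=\|w_{tt}+\alpha w_t\|_1^2\les R$, while $\|\p_Nw\|_{H^{3/2}(\Gac)}\les\|\sigma\|_2\les\|v\|_3+\|q\|_2$ by~\eqref{interface}. Thus \eqref{laplace} with $k=1$, used once with $\Gamma_1=\emptyset$ and once with $\Gamma_1=\Gac$, gives
\begin{equation}\label{solid}
\|w\|_3^2\les R+\min\big\{\|w\|_{H^{5/2}(\Gac)}^2,\ \|v\|_3^2+\|q\|_2^2\big\}.
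\end{equation}
Insert the first bound in \eqref{fluid} into the second bound in \eqref{solid}, and vice versa. Using \eqref{top} and absorbing the term $\gamma^2Z$, we arrive at
\begin{equation}\label{key}
Z\les L+\|\nabla w_{tt}\|^2+\min\big\{\|v\|_{H^{5/2}(\Gac)}^2,\ \|w\|_{H^{5/2}(\Gac)}^2\big\}.
\end{equation}
The right-hand side is at most $CY$, which proves~\eqref{pressure}. By \eqref{trace}, interpolation, and the Poincar\'e inequality for~$w$,
\[
\|v\|_{H^{5/2}(\Gac)}^2\les D_S+L,\qquad
\|w\|_{H^{5/2}(\Gac)}^2\les E_S+\|w\|_2^2\leq E_S+\delta Y+C_\delta E .
\]
Substituting these bounds and \eqref{low} into \eqref{key}, with $\delta$ small, we obtain \eqref{compD} and~\eqref{compE}.
\end{proof}

\section{Energy estimates}\label{sec_energy}

The estimates involve two correction terms,
\[
J\coloneqq(\nabla w_t,\nabla w_{tt})\qquad\text{and}\qquad B\coloneqq(q_t,r),
\quad\text{where}\quad r\coloneqq2a_t^T:\nabla v_t+a_{tt}^T:\nabla v .
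\]
By the Cauchy-Schwarz inequality, \eqref{pressure}, and \eqref{a_est},
\begin{equation}\label{JB}
|J|\leq E,\qquad |B|\les\gamma Y .
\end{equation}

\begin{lemma}\label{L_energy}
If \eqref{small} holds, then
\begin{align}
\ddt(E+B)+\frac12D&\leq C\gamma Y,\label{en1}\\
\ddt E_S+D_S&\leq C\gamma Y+C(YL)^{1/2},\label{en2}\\
-\ddt J+\|\nabla w_{tt}\|^2&\leq C(YD)^{1/2}.\label{en3}
\end{align}
\end{lemma}

\begin{proof}
Let $\phi$ and $\psi$ be smooth vector fields on $\overline{\Omf}$ and $\overline{\Ome}$ such that $\phi=\psi$ on $\Gac$, $\phi=0$ on $\Gaf$, and $\psi=0$ on~$\Gae$. When we test \eqref{pde} with them, the boundary terms cancel by \eqref{interface} and \eqref{bc}, leaving
\begin{equation}\label{weak}
(v_t,\phi)+(\sigma,\nabla\phi)+(w_{tt}+\alpha w_t,\psi)+(\nabla w,\nabla\psi)=0 .
\end{equation}
We also note that, for $P\in\{\id,\p_t,S\}$, the decomposition \eqref{split} and the bounds \eqref{Fg} and \eqref{pressure} imply
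\begin{equation}\label{coercive}
(P\sigma,P\nabla v)=\|P\nabla v\|^2-(Pq,Pg)+(PF,P\nabla v)\geq\|P\nabla v\|^2-C\gamma Y .
\end{equation}

To prove \eqref{en1}, apply $P\in\{\id,\p_t,\p_{tt}\}$ to \eqref{weak} with $\phi$ and $\psi$ fixed, and then choose $(\phi,\psi)=(Pv,Pw_t)$. We get
\begin{equation}\label{identity}
\ddt E_P+\alpha\|Pw_t\|^2+(P\sigma,P\nabla v)=0 .
\end{equation}
The cases $P=\id$ and $P=\p_t$ are covered by~\eqref{coercive}. For $P=\p_{tt}$, write $\sigma_{tt}=\nabla v_{tt}-q_{tt}a^T+G$. Differentiating $a^T:\nabla v=0$ twice gives $a^T:\nabla v_{tt}=-r$, and thus
\begin{equation}\label{tt}
(\sigma_{tt},\nabla v_{tt})=\|\nabla v_{tt}\|^2+(q_{tt},r)+(G,\nabla v_{tt})
=\|\nabla v_{tt}\|^2+\ddt B-(q_t,r_t)+(G,\nabla v_{tt}),
\end{equation}
where
\begin{align*}
G&=(\nabla v_{tt})(A-I)+2(\nabla v_t)A_t+(\nabla v)A_{tt}-2q_ta_t^T-qa_{tt}^T,\\
r_t&=2a_t^T:\nabla v_{tt}+3a_{tt}^T:\nabla v_t+a_{ttt}^T:\nabla v .
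\end{align*}
By \eqref{pressure}, \eqref{product}--\eqref{A_est}, and $\|v\|_3\leq\gamma$, we have $\|G\|+\|r_t\|\les\gamma(Y^{1/2}+\|\nabla v_{tt}\|)$. The last two terms in \eqref{tt} are therefore bounded in absolute value by $C\gamma(Y+D)$. Summing \eqref{identity} over the three operators, we obtain \eqref{en1} for small~$\gamma$.

To prove \eqref{en2}, choose $(\phi,\psi)=(S^2v,S^2w_t)$ in~\eqref{weak}. These fields agree on $\Gac$ by Lemma~\ref{L_tan}, and they vanish near the other surfaces. We use the symmetry of $S$ in the terms without gradients, and \eqref{comm} with $(M,f)=(\sigma,v)$ and $(M,f)=(\nabla w,w_t)$ in the other two. The result is
\[
\ddt E_S+\alpha\|Sw_t\|^2+(S\sigma,S\nabla v)\leq C\big(\|\sigma\|_2\|v\|_2+\|w\|_3\|w_t\|_2\big)\leq C(YL)^{1/2},
\]
and \eqref{en2} follows from~\eqref{coercive}.

Finally, since $w_{ttt}=v_{tt}$ on $\Gac$ and $w_{ttt}=0$ on $\Gae$,
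\[
-\ddt J+\|\nabla w_{tt}\|^2=-(\nabla w_t,\nabla w_{ttt})=(\Delta w_t,w_{ttt})-\int_{\Gac}\p_Nw_t\cdot v_{tt}
\leq C\|w_t\|_2\big(\|w_{ttt}\|+\|v_{tt}\|_1\big),
\]
which gives \eqref{en3} by the Poincar\'e inequality for~$v_{tt}$.
\end{proof}

\section{The total energy estimate}\label{sec_total}

\begin{proof}[Proof of Theorem~\ref{T01}]
Suppose that \eqref{small} holds on $[0,t_0]$, where $t_0<T$. By \eqref{low} and Young's inequality,
\[
(YL)^{1/2}+(YD)^{1/2}\leq\delta Y+C_\delta D\qquad\text{for all }\delta>0 .
\]
We add \eqref{en2} and \eqref{en3}, and bound $D_S+\|\nabla w_{tt}\|^2$ from below by~\eqref{compD}. For a fixed small $\delta$ and all small $\gamma$, this gives
\begin{equation}\label{aux}
\ddt(E_S-J)+cY\leq KD,
\end{equation}
with $c>0$ and $K\geq1$ independent of~$\gamma$. Define the \emph{total energy}
\[
\mathcal E\coloneqq2K(E+B)+E_S-J .
\]
By \eqref{JB}, we have $E+E_S-C\gamma Y\leq\mathcal E\leq CY$. By \eqref{en1} and \eqref{aux}, we have $\mathcal E'+cY\leq C\gamma Y$. In view of \eqref{compE}, we may now fix $\gamma$ so small that
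\[
Y\les\mathcal E\les Y\qquad\text{and}\qquad \mathcal E'+\frac c2Y\leq0 .
\]
Gronwall's inequality yields
\begin{equation}\label{decay}
Y(t)\leq CY(0)\,\ee^{-t/C},\qquad t\in[0,t_0],
\end{equation}
with $C\geq1$ independent of~$t_0$.

It remains to justify~\eqref{small}. Since $a(0)=I$, the bounds \eqref{a_est} and \eqref{decay} give
\[
h(t_0)\leq Y(t_0)^{1/2}+C\int_0^{t_0}Y^{1/2}\leq C_0Y(0)^{1/2},
\]
with $C_0\geq1$ independent of~$t_0$. Let $\eps\coloneqq(\gamma/(2C_0))^2$ and $Y(0)\leq\eps$. Then $h(0)\leq\gamma/2$, and $h(t_0)\leq\gamma/2$ whenever $h\leq\gamma$ on $[0,t_0]$. The continuous function $h$ thus never reaches $\gamma$, and \eqref{decay} holds on all of $[0,T)$.
\end{proof}

\section{A remark on the role of the bubble}\label{sec_bubble}

This section is not needed for Theorem~\ref{T01}. We used $\Gab\neq\emptyset$ only once, for the first bound in~\eqref{fluid}. In the case without a bubble, which is left open in~\cite{IKO}, this bound can be recovered from the conservation of volume. The same conservation law was used in~\cite{KO} to identify the final state in the flat case.

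\begin{proposition}
Theorem~\ref{T01} remains valid for $\Gab=\emptyset$, provided that $w(0)=0$ on~$\Gac$.
\end{proposition}

\begin{proof}
Assume \eqref{small}, let $\bar q$ be the mean of $q$ over $\Omf$, and put $R_1\coloneqq R+\|v\|_{H^{5/2}(\Gac)}^2$. By \eqref{stokes} with $\Gamma_1=\emptyset$, we have $\|v\|_3^2+\|q-\bar q\|_2^2\les R_1$. It therefore suffices to show that $\bar q^{\,2}\les R_1$.

Consider the map equal to $\eta$ on $\Omf$ and to $x+w$ on~$\Ome$. It is continuous across $\Gac$, by \eqref{interface} and the assumption on $w(0)$, and it is the identity on $\Gaf\cup\Gae$. The integral of its Jacobian depends only on the boundary values, so it equals $|\Omf|+|\Ome|$. Since $\det\nabla\eta=1$ by incompressibility, we get $\int_{\Ome}(\det(I+\nabla w)-1)=0$. Expanding the determinant gives
\[
\Big|\int_{\Gac}w\cdot N\Big|=\Big|\int_{\Ome}\div w\Big|\les\|w\|_3^2\leq\gamma Z^{1/2}.
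\]
Let $\zeta$ be the harmonic vector field in $\Ome$ with $\zeta=0$ on $\Gae$ and $\p_N\zeta=N$ on~$\Gac$. Then $\int_{\Gac}N\cdot\zeta=\|\nabla\zeta\|^2>0$. Green's identity for $w$ and $\zeta$, together with $\p_Nw=\sigma N$ and \eqref{split}, yields
\[
\bar q\,\|\nabla\zeta\|^2=\int_{\Gac}\big(\nabla v-(q-\bar q)I+F\big)N\cdot\zeta-(\Delta w,\zeta)-\int_{\Gac}w\cdot N .
\]
Each term on the right is bounded in absolute value by $CR_1^{1/2}$, as required.
\end{proof}

\end{document}
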